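\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ninf}{\overline{\infty}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\tile}[1]{\begin{tikzpicture}[scale=.4]\draw[gray] (0,0) rectangle (2,2);\draw[very thick] #1;\end{tikzpicture}}

\begin{document}
\title[Bumpless pipe dreams for classical groups]{Bumpless pipe dreams and colored lattice models for classical groups}
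\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an integrable colored lattice model with a reflecting wall whose partition function is, up to an explicit factor, a double Grothendieck polynomial of type B, C or D.
Its states are bumpless pipe dreams for signed permutations.
They give a cancellation-free expansion of these polynomials in factorial K-theoretic Schur $P$- and $Q$-functions.
Adding a second family of colors, we obtain a product rule in the equivariant K-theory of symplectic and orthogonal flag varieties.
It multiplies a Schubert class by a type A Grothendieck polynomial in the tautological bundles, provided the descents of the two factors are separated.
In particular, it gives a manifestly alternating rule for the product of the Schubert classes of a permutation and a signed permutation with separated descents, with one extra condition in type D.
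\end{abstract}

\maketitle

\section{Introduction}

Solvable lattice models are a standard source of formulas in Schubert calculus.
The Yang--Baxter equation reproduces a divided difference recursion, and the states then describe the Schubert classes combinatorially.
Bumpless pipe dreams are a good example.
Lam, Lee and Shimozono~\cite{LLS21} introduced them for double Schubert polynomials, and Weigandt~\cite{Wei21}, building on work of Lascoux, extended them to double Grothendieck polynomials.
Buciumas and Scrimshaw~\cite{BS22} identified them with the states of an integrable colored six-vertex model.
They expand a Schubert class in Grassmannian classes~\cite{LLS21}, and they compute the product of two classes with separated descents~\cite{Hua23,FGX25}; see also~\cite{KZJ23}.

All of these results concern the general linear group.
For the symplectic and orthogonal groups, Schubert classes are represented by the polynomials of Billey and Haiman~\cite{BH95}, their double versions~\cite{IMN11}, and the double Grothendieck polynomials of Kirillov and Naruse~\cite{KN17}.
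These have formulas in terms of ordinary pipe dreams~\cite{KN17,ST23} and satisfy transition equations~\cite{Bil98,Mar25}.
Smirnov and Tutubalina~\cite{ST23} raised the question of a bumpless version.
To our knowledge none has been found, even for single Schubert polynomials.
The recent bumpless pipe dreams of~\cite{HW26,MMY26} concern a different family, the polynomials indexed by involutions.

In this paper, we construct bumpless pipe dreams in types B, C and D, in the generality of equivariant K-theory.
Each row of the type A model is replaced by a row and its mirror image, joined at a wall where a pipe may change sign.
Our main result (Theorem~\ref{thm:main}) identifies the partition function with the double Grothendieck polynomial.
It also gives a cancellation-free expansion in the factorial $GP$- and $GQ$-functions of Ikeda and Naruse~\cite{IN13}.
Without equivariant parameters this expands the K-theoretic Stanley functions of classical type.
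The positivity of that expansion was obtained from transition equations in~\cite{Mar25}; here the coefficients count tilings.

In the second part we use the model to multiply Schubert classes.
Take a Schubert class that depends only on the isotropic subspaces of dimension at least $m$, and any type A double Grothendieck polynomial in the tautological bundles of rank at most $m$.
Theorem~\ref{thm:product} expands their product in the Schubert basis.
This extends the separated descents rules above to the other classical groups (Corollary~\ref{cor:constants}).
It includes the restriction of Schubert classes from type A, computed in the symplectic case for cohomology by Coskun~\cite{Cos14} and for Grassmannians, with puzzles, in~\cite{HKZJ19}.
It also multiplies any Schubert class of an isotropic Grassmannian by any Grothendieck polynomial of the tautological bundle.
The Pieri rules of~\cite{PR96,BKT09,LR16} treat the special classes in cohomology.

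Our method combines Sklyanin's double rows~\cite{Skl88} with the observation of Knutson and Zinn-Justin~\cite{KZJ24} that bumpless pipe dreams are a limit of a generic model.
We take such a limit of Hecke algebra $R$- and $K$-matrices, so no computer verification is needed.
The idea of weighting two families of colors differently is taken from the pipe puzzles of Fan, Guo and Xiong~\cite{FGX25}.

There are two limitations.
In types B and D the full partition function carries an extra factor that does not depend on the signed permutation; the expansion in Grassmannian classes has no such factor.
The equivariant product rule is positive in two independent sets of parameters, but it is not manifestly positive in the sense of Graham once the two sets are identified.

Section~\ref{sec:background} fixes notation and recalls the facts we use.
Section~\ref{sec:model} constructs the model and its bumpless pipe dreams.
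Section~\ref{sec:product} proves the product rule.

\section{Background}\label{sec:background}

Fix $n\ge2$ and one of the types B, C, D.
We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{Signed permutations and words}

Our alphabet is
\[
\ninf<\bar n<\dots<\bar1<1<\dots<n<\infty .
\]
The bar is an order-reversing involution, and barred letters are \emph{negative}.
The finite letters are \emph{colors}, while $\infty$ and $\ninf$ are \emph{holes}.
The group $W_n$ of signed permutations acts on words $a=a_1\cdots a_n$: for $i\geq1$ the generator $s_i$ exchanges $a_i$ and $a_{i+1}$, and $s_0$ bars $a_1$.
We call $s_i$ a \emph{descent} of $a$ if $a_i>a_{i+1}$, and $s_0$ a descent if $a_1$ is negative.
The \emph{length} of $a$ is
\[
\ell(a)=\sum_{i<j}\bigl([a_i>a_j]+[\bar a_i>a_j]\bigr)+\#\{i\mid a_i\text{ is negative}\},
\]
where the last term is omitted in type D.

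For $0\le k\le n$, let $\W_{n,k}$ be the orbit of the word $e=12\cdots k\,\infty\cdots\infty$.
We identify $w\in W_n$ with the word $w^{-1}(1)\cdots w^{-1}(n)\in\W_{n,n}$.
Replacing each color of absolute value greater than $k$ by the hole of the same sign gives a projection to $\W_{n,k}$.
It identifies $\W_{n,k}$ with the set of $w$ such that $w(k+1)<\dots<w(n)$, and this preserves length.

\subsection{Schubert classes}

Let $V$ be the vector representation, of dimension $2n+1$ in type B and $2n$ otherwise.
It has weight vectors $f_j$ and $f_{\bar j}$ of weights $t_j^{-1}$ and $t_j$.
The simple roots are given by $e^{\alpha_i}=t_i/t_{i+1}$ for $i\ge1$, together with $e^{\alpha_0}=t_1^{-1}$ in type B and $e^{\alpha_0}=t_1^{-2}$ in type C.
In type D we use the full orthogonal group, where $s_0$ exchanges $f_1$ and $f_{\bar1}$, and $s_0s_1s_0$ is the remaining simple reflection.

Let $Y_k$ be the variety of isotropic flags $E_{n-k}\subset\dots\subset E_n$ in $V$, with $\dim E_i=i$.
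In type D we keep both components.
The torus fixed points are indexed by $\W_{n,k}$; at $w$, the space $E_i$ is spanned by $f_{w(n)},\dots,f_{w(n+1-i)}$.
We view a class in $K_T(Y_k)$ as a function on $\W_{n,k}$, and we pull classes back along the projections without changing notation.
The group $W_n$ acts by $(s_iF)(v)=s_i\bigl(F(s_iv)\bigr)$.
The class $z_i$ of the line bundle $(E_{n+1-i}/E_{n-i})^*$ is invariant.
Its value at $v$ is $t_j$ if $v_j=i$, and $t_j^{-1}$ if $v_j=\bar\imath$.

Let $\OO^a$ be the class of the structure sheaf of the opposite Schubert variety indexed by $a$, which has codimension $\ell(a)$.
Put $\psi_a=(-1)^{\ell(a)}\OO^a$.
Then $\psi_a(e)=[a=e]$, and by~\cite[Sec.~5]{MNS22}
\begin{equation}\label{eq:cov}
s_i\psi_a=\begin{cases}
e^{\alpha_i}\psi_a+(e^{\alpha_i}-1)\psi_{s_ia}&\text{if $s_i$ is a descent of $a$},\\
\psi_a&\text{otherwise},
\end{cases}
\end{equation}
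except that $s_0\psi_a=\psi_{s_0a}$ in type D.

Let $F=(F_a)$ be a vector indexed by an orbit of words, whose entries are functions on some $\W_{n,k}$.
The values may involve further variables, which are fixed by $W_n$.
We call $F$ \emph{covariant} if it satisfies these relations in place of $\psi$.

\begin{lemma}\label{lem:unique}
Two covariant vectors that agree at $e$ are equal.
The same holds for vectors indexed by any set of words that is closed under passing from the left side of the relations to the right side.
\end{lemma}

\begin{proof}
The relations express $F(s_iv)$ in terms of $F(v)$, and $W_n$ is transitive on $\W_{n,k}$.
\end{proof}

For example, the lemma gives the stability property $\psi_{a\infty}(v\infty)=\psi_a(v)$.
Let $(p)\in\W_{n,0}$ be the word whose only $\ninf$ is in position $p$.
Put $\eta(x)=x-1$, $x^2-1$, $1$ in types B, C, D respectively.

\begin{lemma}\label{lem:onerow}
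At the fixed point $(m)$ we have $\psi_{(p)}=\eta(t_m)\prod_{j<p}(t_m/t_j-1)$ for $p\le m$.
There $\psi_e$ equals $1$ in types B and C and $0$ in type D, and all other $\psi_a$ with $a\in\W_{n,0}$ vanish.
\end{lemma}

\begin{proof}
For $m=1$, apply the relation for $s_0$ to the values at $e$.
To pass from $m$ to $m+1$, use $s_m$.
It preserves the number of letters $\ninf$, and it is a descent of $(p)$ only for $p=m+1$.
\end{proof}

\subsection{Grothendieck polynomials}\label{sec:groth}

We use multiplicative variables: a variable $x$ stands for $1+\beta\hat x$, where $\hat x$ is the usual additive variable.
For $u\in S_M$, let $G_u(\xi;y)$ be $\beta^{\ell(u)}$ times the type A double $\beta$-Grothendieck polynomial.
Thus $G_{w_0}=\prod_{i+j\le M}(\xi_jy_i-1)$.
We use the following standard facts; see~\cite{BS22} for the definitions and for the symmetry between $\xi$ and $y$.
\begin{itemize}
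\item $G_u$ does not involve $y_M$. If $u(m+1)<\dots<u(M)$, it does not involve $\xi_j$ for $j>m$.
\item Exchanging $y_i$ and $y_{i+1}$ fixes $G_u$ if $s_iu>u$. Otherwise it sends $G_u$ to $\rho G_u+(\rho-1)G_{s_iu}$, where $\rho=y_{i+1}/y_i$.
\item Setting $\xi_j=y_j^{-1}$ for all $j$ sends $G_u$ to $[u=1]$.
\end{itemize}

The polynomials of Kirillov and Naruse~\cite{KN17} specialize to the restrictions of Schubert classes to fixed points, and we take this as their definition.
For $a\in\W_{n,k}$ and $N\ge0$, put
\begin{equation}\label{eq:defG}
\G_a(x_1,\dots,x_N;z_1,\dots,z_k;t)=\psi_{a\infty^{N+k}}\bigl(\infty^n\,\ninf^N\,12\cdots k\bigr),
\end{equation}
where $t_{n+i}=x_i$ for $i\le N$ and $t_{n+N+i}=z_i$ for $i\le k$.
This does not change if we replace $a$ by $a\infty$.
Indeed, the class is fixed by $s_j$ for $j>n$, so the extra letter of the fixed point can be moved to the end and removed by stability.

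In the additive variables attached to $x_i$, $z_i$ and $t_j^{-1}$, the function $\G_a$ is $\beta^{\ell(a)}$ times the double Grothendieck polynomial of~\cite{KN17}.
In type D this is for $N$ and the number of negative letters both even.
For $k=0$ one obtains the factorial functions of~\cite{IN13}, which are $GQ_\lambda$ in type C and $GP_\lambda$ otherwise.
The parts of $\lambda$ are the positions of $\ninf$ in $a$, decreased by one in type D.

\subsection{$R$-matrices and $K$-matrices}

This subsection applies to any total order on the alphabet that is reversed by the bar and in which the negative letters come first.
Our matrices have rows and columns indexed by words.
For $i\ge1$, row $a$ of the matrix $A_i$ is zero if $a_i=a_{i+1}$.
Otherwise its only nonzero entries are in columns $a$ and $s_ia$; both equal $1$ if $a_i>a_{i+1}$, and both equal $q$ if $a_i<a_{i+1}$.
Row $a$ of $A_0$ has entries $1$ in columns $a$ and $s_0a$ if $a_1$ is negative, and is zero otherwise.
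Put $\kappa=1$ in type B and $\kappa=0$ otherwise, and define
\[
R_i(\rho)=1+\frac{\rho-1}{1-q\rho}A_i,
\qquad
K(\zeta)=\begin{cases}1+\dfrac{\zeta^2-1}{1+\kappa\zeta}A_0&\text{in types B and C},\\[6pt] s_0&\text{in type D}.\end{cases}
\]
Let $R_i^\circ$ be $R_i(t_i/t_{i+1})$ at $q=0$, and let $R_0^\circ=K(t_1^{-1})$.
A column vector $F$ is covariant exactly when $s_iF=R_i^\circ F$ for all $i\geq0$.

The following Baxterization is well known; see~\cite{LM94}.

\begin{lemma}\label{lem:YBE}
We have
\begin{align*}
R_i(\rho)R_{i+1}(\rho\rho')R_i(\rho')&=R_{i+1}(\rho')R_i(\rho\rho')R_{i+1}(\rho),\\
K(\zeta)R_1(\zeta\zeta')K(\zeta')R_1(\zeta'/\zeta)&=R_1(\zeta'/\zeta)K(\zeta')R_1(\zeta\zeta')K(\zeta).
\end{align*}
\end{lemma}

\begin{proof}
Put $H_i=A_i-1$, except that $H_0=s_0$ in type D.
On each orbit of words these matrices define a parabolic module~\cite{Deo87} for the Hecke algebra of $W_n$.
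The quadratic relations are $(H_i+1)(H_i-q)=0$ for $i\geq1$ and $(H_0+1)(H_0-Q)=0$, where $Q=0$ in types B and C and $Q=1$ in type D.
Up to scalars, $R_i(\rho)=H_i+f(\rho)$ and $K(\zeta)=H_0+\varphi(\zeta)$ with
\[
f(\rho)=\frac{1-q}{1-\rho^{-1}},\qquad \varphi(\zeta)=\frac{1-Q+\kappa\zeta^{-1}}{1-\zeta^{-2}}.
\]
The first identity is the usual Yang--Baxter equation in the Hecke algebra.
The two sides of the second are reverses of each other, so it suffices that $H_0H_1$ and $H_1H_0$ have the same coefficient on the left.
With $f_\pm=f(\zeta'\zeta^{\pm1})$, this says
\[
\varphi(\zeta')(f_++f_--1+q)+\varphi(\zeta)(f_+-f_-)=(1-Q)f_+,
\]
which follows by clearing denominators.
\end{proof}

\section{The classical colored model}\label{sec:model}

In this section we define the model, prove that it is integrable, and compute its partition function.
We then read its states as bumpless pipe dreams.

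\subsection{The colored model}

A \emph{double row} with parameter $z$ consists of two rows of $n$ square tiles, with a wall on the left.
Columns are numbered from the wall, and edges are labeled by letters.
Labels travel upward, to the left in the lower row, and to the right in the upper row.
So each tile has a \emph{side input} $h$ and a \emph{bottom input} $d$.

We write $a$, $c$, $b$ for the words along the bottom, the middle and the top.
A letter $g$ enters at the right end of the lower row, and $\omega$ arrives at the wall.
A letter $\omega'$ leaves the wall into the upper row, and $g'$ exits at its right end.

In the upper row put $r=z/t_j$ in column $j$.
There are three kinds of tiles.
\begin{itemize}
\item A \emph{blank} tile has four equal labels. Its weight is $r-1$.
\item A \emph{straight} tile has $h\ne d$, and each input goes to the opposite edge. Its weight is $1$.
\item A \emph{turning} tile has $h\ne d$, with $h$ going to the top and $d$ to the side. Its weight is $r^{[h<d]}$.
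\end{itemize}
An upper tile is \emph{regular} if $d=\infty$ or $h>d$, and \emph{defective} otherwise.
The regular tiles are shown in Figure~\ref{fig:tiles}.
Lower tiles are obtained from upper tiles by reflecting left to right and barring every label.
They have the same weights, with $r=zt_j$, and the same notion of regularity.

\begin{figure}[ht]
\[
\begin{array}{ccccccc}
\toprule
\text{blank}&\text{horizontal}&\text{vertical}&\text{crossing}&\text{up-elbow}&\text{side-elbow}&\text{bump}\\
\midrule
\tile{}&\tile{(0,1)--(2,1)}&\tile{(1,0)--(1,2)}&\tile{(0,1)--(2,1) (1,0)--(1,2)}&\tile{(0,1)--(1,1)--(1,2)}&\tile{(1,0)--(1,1)--(2,1)}&\tile{(0,1)--(1,2) (1,0)--(2,1)}\\
\midrule
r-1&1&1&1&r&1&1\\
\bottomrule
\end{array}
\]
\caption{The regular upper tiles. The label $\infty$ is drawn as an empty edge and every other label as a pipe. In a crossing or a bump, the pipe arriving from the side has the larger label. In lower tiles the empty label is $\ninf$.}
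\label{fig:tiles}
\end{figure}

The allowed pairs $(\omega,\omega')$ at the wall depend on the type.
\begin{itemize}
\item[(C)] The letter $\omega$ is negative and $\omega'\in\{\omega,\bar\omega\}$. The weight is $1$.
\item[(B)] The same pairs are allowed, and also $\omega=\omega'=\infty$ with weight $z$.
\item[(D)] The letter $\omega$ is arbitrary and $\omega'=\bar\omega$. The weight is $1$.
\end{itemize}
A \emph{state} is a labeling with an allowed wall and only regular tiles, with one exception.
In type D, if $\omega=\infty$, then exactly one of the two tiles in column $1$ is defective and all other tiles are regular.
The weight of a state is the product of the weights of its tiles and its wall.
Let $\T_{g,g'}(z)$ be the matrix whose $(a,b)$ entry is the sum of the weights of the states with boundary $a,b,g,g'$.

\subsection{Integrability}

\begin{proposition}\label{prop:integrable}
If $g$ is negative, then $R_i^\circ\,\T_{g,g'}(z)=\bigl(s_i\T_{g,g'}(z)\bigr)R_i^\circ$ for $0\le i<n$, where $s_i$ acts on the variables $t$.
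Hence $\T_{g,g'}(z)$ sends covariant vectors to covariant vectors whenever $z$ is invariant.
\end{proposition}

\begin{proof}
On words of length $n+1$, consider
\[
\mathbb T=R_n(\zeta/t_n)\cdots R_1(\zeta/t_1)\,K(\zeta)\,R_1(\zeta t_1)\cdots R_n(\zeta t_n).
\]
Its $(ag,bg')$ entry is a sum over labelings of a double row.
The factors correspond in order to the lower tiles, the wall and the upper tiles.
Lemma~\ref{lem:YBE} and the train argument give
\begin{equation}\label{eq:train}
R_i(t_i/t_{i+1})\,\mathbb T=(s_i\mathbb T)\,R_i(t_i/t_{i+1}),
\qquad
K(t_1^{-1})\,\mathbb T=(s_0\mathbb T)\,K(t_1^{-1}).
\end{equation}

Put $\zeta=1/(qz)$, so that the $R$-matrix of each tile has argument $1/(qr)$.
Multiply each tile by $r-1$.
In types B and C, also multiply the wall by $(1+\kappa\zeta)/\zeta^2$.
The product of these scalars is $W_n$-invariant, so~\eqref{eq:train} still holds.
We have $(r-1)R_j(1/qr)=r-1+(q^{-1}-r)A_j$.
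So blank, straight and turning upper tiles now have the respective weights
\begin{equation}\label{eq:qtiles}
r-1,\qquad q^{-[h>d]}(1-qr),\qquad q^{-[h>d]}(1-q)\,r^{[h<d]},
\end{equation}
and lower tiles have the mirrored weights.
In types B and C, the nonzero wall weights are
\begin{equation}\label{eq:qwall}
\begin{array}{ll}
1-q^2z^2&\text{if $\omega$ is negative and $\omega'=\bar\omega$},\\
1+\kappa qz&\text{if $\omega$ is negative and $\omega'=\omega$},\\
\kappa qz+q^2z^2&\text{if $\omega$ is positive and $\omega'=\omega$}.
\end{array}
\end{equation}

Next multiply each upper tile by $q^{[d\ne\infty]}$, each lower tile by $q^{[d\ne\ninf]}$, and the wall by $q^{-[\omega=\infty]}$.
Since $g\ne\infty$, the word $c$ has $[\omega=\infty]$ fewer letters $\infty$ than $a$.
So the total factor is $q^{2n-\#\{\text{holes of }a\}}$.
It is constant on orbits, and~\eqref{eq:train} is again preserved.

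Now every tile has weight $q^\delta(\mathrm{wt}+O(q))$.
Here $\mathrm{wt}$ is its weight in the model, and $\delta$ is $0$ for a regular tile and $1$ for a defective one.
In types B and C, the wall weights tend to those of the model as $q\to0$.
In type D the wall has weight $q^{-[\omega=\infty]}$.
Suppose $\omega=\infty$, so that $\omega'=\ninf$.
The upper tile in column $1$ is regular only if $c_1=\infty$, and then the lower tile has all labels $\infty$ and is defective.
Hence in every type no negative power of $q$ occurs, and the constant term is the sum over states.
Letting $q\to0$ in~\eqref{eq:train} proves the identity.

Finally, if $s_iF=R_i^\circ F$, then $s_i(\T F)=(s_i\T)R_i^\circ F=R_i^\circ\,\T F$.
\end{proof}

We need two observations about frozen regions.

\begin{lemma}\label{lem:freeze}
Suppose $g$ is negative, and $g'$ and all letters of $b$ are positive.
Then $a=c$ is a positive word, the lower row consists of regular straight tiles, and the wall changes $g$ into $\bar g$ with weight $1$.
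\end{lemma}

\begin{proof}
Each tile permutes its inputs, so $\omega'$ and all letters of $c$ are positive.
Read the lower row from the right.
The negative side input can never go to the top, so each tile is straight with positive bottom input.
Thus $\omega=g$ and $\omega'=\bar g$.
\end{proof}

\begin{lemma}\label{lem:pad}
Suppose $g=\ninf$, $g'\ne\infty$, and $a_j=\infty$ for all $j\ge p$, where $p\ge2$.
Then in each column $j>p$ the lower tile is vertical, the upper tile is horizontal, and $b_j=\infty$.
\end{lemma}

\begin{proof}
Again read from the right.
A turning lower tile in column $j>p$ would give the lower tile in column $j-1\geq2$ two inputs $\infty$, making it defective.
So the lower tile is vertical.
The upper tile then has bottom input $\infty$ and side output different from $\infty$, so it is horizontal.
\end{proof}

\subsection{The partition function}

We first compute the effect of one double row.

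\begin{proposition}\label{prop:color}
For $1\le k\le n$ and $a\in\W_{n,k}$, we have in $K_T(Y_k)$
\[
\psi_a=\sum_{b\in\W_{n,k-1}}\T_{\ninf,k}(z_k)_{a,b}\,\psi_b .
\]
\end{proposition}

\begin{proof}
Both sides are covariant, so by Lemma~\ref{lem:unique} we may evaluate at $e$.
There $z_k=t_k$, and only $b=1\cdots(k-1)\infty\cdots\infty$ contributes.
By Lemma~\ref{lem:freeze}, the upper row has bottom word $a$ and receives $\infty$ from the wall.
Its first $k-1$ tiles are therefore vertical.
The tile in column $k$ has side input and top label $\infty$.
If it is blank, its weight is $z_k/t_k-1=0$.
Otherwise it is a side-elbow carrying the remaining color $k$, and the tiles to its right are horizontal.
So the right side equals $[a=e]$.
\end{proof}

Put $\theta(x)=(x^2-1)/\eta(x)$.
Thus $\theta(x)$ is $x+1$ in type B, $1$ in type C, and $x^2-1$ in type D.

\begin{proposition}\label{prop:nocolor}
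Let $a,v\in\W_{n,0}$ with $a_n=\infty$, and put $x=t_{n+1}$. Then
\[
\theta(x)\,\psi_{a\infty}(v\,\ninf)=\sum_{b\in\W_{n,0}}\T_{\ninf,\ninf}(x)_{a,b}\,\psi_b(v).
\]
\end{proposition}

\begin{proof}
Both sides are covariant for $W_n$, and the words ending in $\infty$ form a closed set in the sense of Lemma~\ref{lem:unique}.
So we may take $v=e$, and we must list the states with $b=e$.
Since the upper row permutes its inputs, either $\omega'=\ninf$ and $c=e$, or $\omega'=\infty$ and $c=(p')$ for some $p'$.

In the first case the lower row forces $\omega=\ninf$ and $a=e$.
This gives one state of weight $1$ in types B and C, and none in type D.

In the second case the upper row has weight $\prod_{j<p'}(x/t_j-1)$.
If $\omega=\infty$, we are in type B and $a=e$.
Regularity then forces $p'=1$, and the weight is $x$.
If $\omega=\ninf$, then $a=(p)$ for some $p<n$.
Either $p'=p$ and the lower row has one blank tile, or $p'=p+1$ and it has two elbows.
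These two states contribute
\[
\bigl((xt_p-1)+xt_p(x/t_p-1)\bigr)\prod_{j<p}(x/t_j-1)=(x^2-1)\prod_{j<p}(x/t_j-1).
\]
In all cases the total is $\theta(x)$ times the value in Lemma~\ref{lem:onerow}.
\end{proof}

Now let $a\in\W_{n,k}$ and $N\ge0$.
Choose $p\ge2$ with $a_j=\infty$ for $j\ge p$, and append letters $\infty$ until $n\ge p+k+N$.
The model $\B_a$ is a stack of $k+N$ double rows with bottom word $a$ and top word $\infty\cdots\infty$.
The letter $\ninf$ enters every double row.
From bottom to top, the parameters and exiting letters are
\[
(z_k,k),\ \dots,\ (z_1,1),\ (x_N,\ninf),\ \dots,\ (x_1,\ninf).
\]
Let $\B_a^b$ be the model formed by the first $k$ double rows alone, with top word $b\in\W_{n,0}$.
We write $Z$ for the sum of the weights of all states.
By Lemma~\ref{lem:pad}, further columns would be frozen and have weight $1$.

\begin{theorem}\label{thm:main}
In each of the types B, C and D, we have
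\[
Z(\B_a)=\theta(x_1)\cdots\theta(x_N)\,\G_a(x;z;t),
\qquad
\G_a(x;z;t)=\sum_{b\in\W_{n,0}}Z(\B_a^b)\,\G_b(x;t).
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:color} to words of length $n+N+k$ at the fixed point in~\eqref{eq:defG}, removing the colors $k,\dots,1$ in turn.
By Lemma~\ref{lem:pad}, each double row shortens the final run of letters $\infty$ by at most one.
So the columns after the $n$th are frozen throughout.
The fixed point becomes $\infty^n\,\ninf^N\infty^k$, and stability removes its last $k$ letters.
This is the second formula.

Now apply Proposition~\ref{prop:nocolor} $N$ times.
The same columns stay frozen, and at the end only $\psi_b(e)=[b=e]$ remains.
This gives the first formula.
\end{proof}

\subsection{Bumpless pipe dreams}

We draw the states of $\B_a$ with the tiles of Figure~\ref{fig:tiles} and their mirror images, and call them the \emph{bumpless pipe dreams} of $a$.
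Colored pipes run from the bottom to the right boundary and can change sign only at the wall.
A hole is drawn as an uncolored pipe in one kind of row and as an empty edge in the other.
For $w\in S_n$ and top word $e$, Lemma~\ref{lem:freeze} freezes all lower rows, and deleting them leaves a bumpless pipe dream of type A.

Every weight is a polynomial with nonnegative coefficients in the quantities $r-1$ and, in type B, $z-1$.
So the formulas of Theorem~\ref{thm:main} are free of cancellation.
Setting $z=t=1$ kills the blank tiles and gives the following.

\begin{corollary}\label{cor:stanley}
The K-theoretic Stanley function $\G_a(x;1;1)$ equals $\sum_b n_{a,b}\,\G_b(x;1)$, where $n_{a,b}$ is the number of states of $\B_a^b$ without blank tiles.
\end{corollary}

As in type A, bumps matter only in K-theory.
We make this precise in types B and C.
A \emph{bounce} is a wall at which $\omega=\omega'$ is a color.

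\begin{proposition}\label{prop:reduced}
In types B and C, every state of $\B_a$ satisfies
\[
\#\text{blanks}=\ell(a)+\#\text{bumps}+\#\text{bounces}.
\]
\end{proposition}

\begin{proof}
Consider one double row, with bottom word $a\in\W_{n,k}$ and top word $b$.
Along it, a word of length $n+1$ changes from $a\,\ninf$ to $bg'$.
By the definition of $\ell$, its length drops by $\ell(a)-\ell(b)+2k$.

By Figure~\ref{fig:tiles}, the drop at a tile is $\nu-1+[\text{blank}]-[\text{bump}]$, where $\nu$ is the number of its top and bottom edges that carry a pipe.
Counting holes in $a$, $c$ and $b$ shows that the sum of $\nu-1$ over all $2n$ tiles is
\[
2k-[\omega\ne\ninf]+2[\omega=\infty]-[\omega'=\infty].
\]
The drop at the wall is $[\omega'=\bar\omega]$.
Adding it to the last three terms gives $-1$ for a bounce and $0$ for every other allowed wall.
Hence $\ell(a)-\ell(b)=\#\text{blanks}-\#\text{bumps}-\#\text{bounces}$, and we sum over the double rows.
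\end{proof}

Call a state \emph{reduced} if it has no bumps and no bounces.
Dividing by $\beta^{\ell(a)}$ and setting $\beta=0$ gives the following.

\begin{corollary}
The type C double Schubert polynomial of $a$ is the sum, over the reduced bumpless pipe dreams of $a$, of the product of the weights of their blank tiles.
A blank tile in column $j$ of a double row with parameter $z$ has weight $\hat z-\hat t_j$ in the upper row and $\hat z+\hat t_j$ in the lower row.
In type B the corresponding sum is $2^N$ times the double Schubert polynomial.
\end{corollary}

\begin{example}
In type C take $w=[2,\bar1]$ and $k=1$, so that $a=\ninf\,1\,\infty$.
The colored double row has two states:
\[
\begin{tikzpicture}[scale=.4]
\fill[black!12] (0,0) rectangle (2,2);
\draw[gray] (0,0) grid[step=2] (6,4);
\draw[line width=3pt] (0,0)--(0,4);
\draw[very thick,red] (3,0)--(3,3)--(6,3);
\draw[very thick] (5,0)--(5,2) (1,2)--(1,4);
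\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.4]
\draw[gray] (0,0) grid[step=2] (6,4);
\draw[line width=3pt] (0,0)--(0,4);
\draw[very thick,red] (3,0)--(3,1)--(1,1)--(1,3)--(6,3);
\draw[very thick] (5,0)--(5,2) (3,2)--(3,4);
\end{tikzpicture}
\]
Their top words are $(1)$ and $(2)$, so $\G_a=(z_1t_1-1)\,\G_{(1)}+z_1t_1\,\G_{(2)}$.
In cohomology this is $(\hat z_1+\hat t_1)Q_1+(Q_2-\hat t_1Q_1)=Q_2+\hat z_1Q_1$.
\end{example}

\section{The product model}\label{sec:product}

In this section we let colors enter the model instead of leaving it.
This multiplies Schubert classes.
In K-theory the new colors need their own weights.

\subsection{Inner and outer colors}

Fix $0\le k\le n$ and put $m=n-k$.
Let $I=\{\bar k,\dots,\bar1,1,\dots,k\}$ be the set of \emph{inner} colors, and let $O=\{k+1,\dots,n\}$.
The colors in $O\cup\bar O$ are \emph{outer}.
Besides the usual order we use two others, which agree with it inside each block:
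\[
\bar O\prec\ninf\prec I\prec\infty\prec O,
\qquad\qquad
O\lhd\bar O\lhd\ninf\lhd I\lhd\infty .
\]
We make two changes to the rules of Section~\ref{sec:model}.
Neither has any effect in the absence of outer colors.
\begin{itemize}
\item A turning upper tile has weight $r^{[h\prec d]}$, and it is regular if $d=\infty$ or $d\lhd h$. Lower tiles are again the barred mirror images.
\item In types B and C, an outer color meets the wall as follows. For $o\in O$, the pair $(\omega,\omega')=(\bar o,o)$ has weight $1$. In type B, the pair $(o,o)$ has weight equal to the parameter of the double row. No other pair is allowed.
\end{itemize}

Let $M\ge m$, and let $u\in S_M$ satisfy $u(m+1)<\dots<u(M)$.
For $a\in\W_{n,k}$ and $b\in\W_{n,n}$, the model $\PP_{u,a}^b$ is a stack of $M$ double rows with bottom word $a$ and top word $b$.
The $i$th double row from the bottom has parameter $y_i$ and exiting letter $\infty$.
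Its entering letter is
\[
g_i=\begin{cases}\overline{n+1-j}&\text{if $i=u(j)$ with $j\le m$},\\ \ninf&\text{otherwise}.\end{cases}
\]

\begin{proposition}\label{prop:integrable2}
The matrix $\mathcal Z=\bigl(Z(\PP_{u,a}^b)\bigr)_{a,b}$ satisfies $R_i^\circ\mathcal Z=(s_i\mathcal Z)R_i^\circ$ for $0\le i<n$.
\end{proposition}

\begin{proof}
Repeat the proof of Proposition~\ref{prop:integrable} with the order $\prec$, up to~\eqref{eq:qwall}, and multiply the matrices of the $M$ double rows.
The product satisfies~\eqref{eq:train}.
The bottom word has no outer colors and the top word has no holes.
On such words $\prec$ agrees with $<$, so the two outer $R$-matrices in~\eqref{eq:train} are the usual ones.
It remains to rescale by a constant power of $q$ and to take the limit.

First we change the straight tiles.
For a word $v$, put
\[
D(v)=\#\{i<j\mid v_i\text{ is a hole},\ v_j\in O\}+\#\{i<j\mid v_i\text{ is outer},\ v_j=\ninf\}.
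\]
The orders $<$ and $\prec$ disagree only on the pairs $\{o,\infty\}$ and $\{\bar o,\ninf\}$ with $o\in O$.
Checking the cases of a hole next to an outer color, we see that exchanging adjacent letters $h,d$ lowers $D$ by $[h>d]-[h\succ d]$.
Also $s_0$ does not change $D$.

A double row takes $v\,g_i$ to $v'\infty$.
We have $D(v'\infty)=D(v')$, while $D(vg_i)-D(v)$ is $[g_i=\ninf]$ times the number of outer letters of $v$.
That number depends only on $u$ and $i$.
Moreover $D(a)=D(b)=0$.
So the total drop of $D$ over all straight tiles depends only on $u$.
Up to a constant power of $q$, we may therefore use $q^{-[h>d]}$ in place of $q^{-[h\succ d]}$ for straight tiles.

Next rescale the tiles and walls as in Proposition~\ref{prop:integrable}.
In addition, multiply each upper tile with side output $h'$ by $q^{[h\in O]-[h'\in O]}$, and each lower tile by the mirrored factor.
Multiply each wall by $q^{[\omega\in\bar O]-[\omega'\in O]}$.
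These new factors telescope to $q^{[g_i\in\bar O]}$ in the $i$th double row.
So the total rescaling again depends only on $u$.

Blank and straight tiles now carry the same powers of $q$ as before.
A turning upper tile carries $q$ to the power
\[
[d\ne\infty]-[h\succ d]+[h\in O]-[d\in O]=[d\ne\infty]-[d\lhd h].
\]
This is $0$ if the tile is regular and $1$ otherwise.
In types B and C, formula~\eqref{eq:qwall} shows that the wall weights tend to the stated ones.

In type D the wall still has weight $q^{-[\omega=\infty]}$.
If $\omega=\infty$, the upper tile in column $1$ can be regular only if $c_1$ is outer or $\infty$.
The lower tile can be regular only if $c_1$ is inner or $\ninf$.
So at least one of them is defective.
Thus the limit $q\to0$ exists in all types and equals $\mathcal Z$.
\end{proof}

\subsection{The product rule}

The initial condition for the product rule comes from the type A model.
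We need a rectangular form of the main theorem of~\cite{BS22}.

\begin{lemma}\label{lem:rectangle}
Consider a grid with $M$ rows and $m$ columns, and put $r=\xi_jy_i$ in row $i$ from the top and column $j$.
Use the tiles of Figure~\ref{fig:tiles}, except that in a bump the larger label joins the bottom edge to the right edge.
Let colors $\gamma_1>\dots>\gamma_m$ enter along the bottom from left to right, and let $\gamma_j$ leave at the right end of row $u(j)$.
Let all other boundary edges be empty.
Then the partition function is $G_u(\xi;y)$.
\end{lemma}

\begin{proof}
For $m=M$ this is~\cite[Thm.~3.4 and Cor.~3.5]{BS22}.
In general, consider that square model for $u$.
Its weights are polynomials with nonnegative coefficients in $\xi_j-1$ and $y_i-1$, and $G_u$ does not involve $\xi_j$ for $j>m$.
So no state has a blank tile or an up-elbow in a column $j>m$.

In such a column, $\gamma_j$ is smaller than every color arriving from the left, so it cannot bump.
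It therefore rises to the highest row in which no pipe arrives and turns there, while all other pipes pass horizontally.
Hence the last $M-m$ columns are determined by the first $m$ and have weight $1$.
Conversely, this rule extends any state of the rectangle.
It fills the unused rows in order, as $u(m+1)<\dots<u(M)$ requires.
\end{proof}

\begin{theorem}\label{thm:product}
Let $a\in\W_{n,k}$, and let $u\in S_M$ satisfy $u(m+1)<\dots<u(M)$, where $m=n-k$.
In each of the types B, C and D, we have in $K_T(Y_n)[y_1,\dots,y_M]$
\[
G_u(z_n^{-1},\dots,z_{k+1}^{-1};y)\,\psi_a=\sum_{b\in\W_{n,n}}Z(\PP_{u,a}^b)\,\psi_b .
\]
\end{theorem}

\begin{proof}
The left side is covariant in $a$ because the $z_i$ are invariant.
The right side is covariant by Proposition~\ref{prop:integrable2}.
So it suffices to compare values at $e$, that is, to show
\[
Z(\PP_{u,a}^e)=[a=e]\,G_u(t_n^{-1},\dots,t_{k+1}^{-1};y).
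\]

The proof of Lemma~\ref{lem:freeze} applies without change, and we use it from the top double row down.
All lower rows are frozen with weight $1$, and all remaining labels are positive.
What is left is a grid of $M$ upper rows, in which $\bar g_i$ enters row $i$ from the left.

Labels move only up and to the right, and the inner color $i$ reaches the top in column $i$.
This forces $a=e$ and makes the inner pipes vertical.
The first $k$ columns thus consist of regular straight tiles.

In the last $m$ columns only labels in $O\cup\{\infty\}$ occur.
The regular tiles there are those of Figure~\ref{fig:tiles}, except that the side-elbow has weight $r$ and the up-elbow has weight $1$.
Rotate these columns by $180$ degrees.
This exchanges the two elbows and the two pipes of a bump.
The result is the model of Lemma~\ref{lem:rectangle}, with $\gamma_j=n+1-j$ and $\xi_j=t_{n+1-j}^{-1}$.
\end{proof}

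The classes $z_n^{-1},\dots,z_{k+1}^{-1}$ are those of $E_1,E_2/E_1,\dots,E_m/E_{m-1}$.
Take $M=\dim V$ and $y=(t_n,\dots,t_1,t_1^{-1},\dots,t_n^{-1})$, with an extra $1$ in the middle in type B.
Then $(-1)^{\ell(u)}G_u$ is the pullback of a Schubert class from the variety of all flags $E_1\subset\dots\subset E_m$ in $V$.
For $k=0$ and $a=e$, the theorem therefore computes the restriction of these classes to the isotropic flag variety.
If $u$ is Grassmannian with descent at $m$, it multiplies any Schubert class of the Grassmannian of isotropic $m$-planes by a factorial Grothendieck polynomial of the tautological bundle.

\subsection{Schubert structure constants}

We finish with the case in which both factors are Schubert classes of the isotropic flag variety.

\begin{corollary}\label{cor:constants}
Let $w\in S_n\subset W_n$ satisfy $w(1)<\dots<w(k)$, and let $v\in W_n$ satisfy $v(k+1)<\dots<v(n)$.
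In type D, assume also that $w(1)=1$ and that $v$ has an even number of negative entries.
Put $u(j)=n+1-w(n+1-j)$ and $y_i=t_{n+1-i}$. Then
\[
\OO^w\cdot\OO^v=\sum_{b\in W_n}(-1)^{\ell(b)-\ell(w)-\ell(v)}\,Z(\PP_{u,v}^b)\,\OO^b .
\]
In ordinary K-theory, $Z(\PP_{u,v}^b)$ becomes the number of states without blank tiles.
\end{corollary}

\begin{proof}
We have $u(m+1)<\dots<u(n)$.
By Theorem~\ref{thm:product}, it is enough to show that
\[
\psi_w=G_u(z_n^{-1},\dots,z_1^{-1};t_n,\dots,t_1).
\]
In types B and C, let $w$ range over $S_n$, which is a closed set in the sense of Lemma~\ref{lem:unique}.
By Section~\ref{sec:groth}, the right side satisfies~\eqref{eq:cov} for $i\ge1$ and has the correct values at $e$.
It does not involve $y_n=t_1$, so it also satisfies~\eqref{eq:cov} for $i=0$.
The lemma gives the equality.

In type D, work on the component containing $e$, which supports $\psi_v$.
Use $s_0s_1s_0$ in place of $s_0$, and let $w$ range over the permutations with $w(1)=1$.
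For these, $\psi_w$ is fixed by $s_1$ and by $s_0s_1s_0$.
So is the right side, since it involves neither $t_1$ nor $t_2$.
The same argument applies.

Finally, at $t=1$ blank tiles have weight $0$ and all other weights are $1$.
\end{proof}

\begin{example}
Take type C with $n=2$ and $k=0$, so that $Y_0$ is the three-dimensional quadric.
Let $u=132$ and $a=(1)=\ninf\infty$, and set $y=t=1$.
Then $(-1)^{\ell(u)}G_u=1-\det E_2$ is the hyperplane class $\OO^{(1)}$.
The entering letters are $\bar2,\ninf,\bar1$.
There are three states without blank tiles, and their words from bottom to top are
\[
(\ninf\infty,\ \ninf2,\ 2\ninf,\ 2\bar1),\qquad
(\ninf\infty,\ \infty\bar2,\ 2\ninf,\ 2\bar1),\qquad
(\ninf\infty,\ \ninf\bar2,\ \bar2\ninf,\ \bar2\bar1).
\]
The words $2\bar1$ and $\bar2\bar1$ index the classes of a line and a point of the quadric.
So the square of the hyperplane class is twice the class of a line minus the class of a point, as it must be for a conic.
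\end{example}

\end{document}
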